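\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\AI}{\mathbf{A_I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Explicit near-optimal restricted isometries for\\
fusion frame sparse signals and low rank matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of constructing restricted isometries without randomness. For signals with $s$ nonzero blocks of dimension $k$ out of $N$, random matrices need about $sk$ rows once $k\geq\log N$. Constructions based on coherence need $s^2k$ rows, and the best explicit matrices for ordinary sparsity lead to $s^{3/2+o(1)}k$. First, we give for every $\eps>0$ a deterministic polynomial time construction with $O((s\log N)^{\eps}sk)$ rows, provided that $k$ exceeds a power of $s\log N$ depending only on $\eps$. We deduce this from a stronger statement: an explicit restricted isometry for \emph{all} $N\times k$ matrices of rank $s$, with $O(N^{\eps}sk)$ measurements, when $k$ exceeds a power of $N$. For $n\times n$ matrices of rank up to $n^c$ we obtain $O(n^{2-c})$ measurements, where $c>0$ is absolute. Second, we construct explicit subspaces for which the fusion restricted isometry property holds with a number of vector-valued measurements that meets the necessary condition of Ayaz, Dirksen and Rauhut up to a factor $N^{\eps}$. The construction uses the coordinates inside the blocks in place of a random seed.
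\end{abstract}

\section{Introduction}

The restricted isometry property (RIP) guarantees that sparse vectors can be recovered from few linear measurements, stably and by many different algorithms \cite{FR}. Random matrices have this property of order $s$ with about $s\log(N/s)$ rows. Finding explicit matrices of comparable size is a long-standing problem of compressive sensing. Arguments based on coherence require at least $s^2$ rows \cite{DeV}. Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK} lowered the exponent slightly. Very recently K\"ummerle and Mixon \cite{KM} reached $s^{3/2+o(1)}$, and showed that this is the limit for proofs that use only the absolute values of the entries of the Gram matrix.

The same problem arises for structured signals. In the block sparsity model \cite{EKB,EM} and in the fusion frame model \cite{BKR}, a signal has $N$ blocks of dimension $k$, of which $s$ are nonzero. Ayaz, Dirksen and Rauhut \cite{ADR} proved that uniform recovery by mixed $\ell_1/\ell_2$-minimization takes
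\begin{equation}\label{eq:opt}
m'\asymp sk+s\log(N/s)
\end{equation}
scalar-valued measurements. Their upper bound comes from random matrices. Explicit matrices with small block coherence need about $s^2k$ rows \cite{CTX,EKB}. Tensoring the matrices of \cite{KM} with the identity gives $s^{3/2+o(1)}k$ rows, for the values of $N$ that they cover. A signal with $s$ nonzero blocks is in particular an $N\times k$ matrix of rank at most $s$. Random maps are restricted isometries on this much larger set with $O(s(N+k))$ measurements \cite{CP,RFP}. Forbes and Shpilka \cite{FS} found explicit measurements of this order for exact algebraic recovery. However, we are not aware of any earlier explicit restricted isometry for low rank matrices that saves a power of the ambient dimension, even in rank one.

In this paper we construct explicit restricted isometries for these models with a nearly optimal number of measurements, when $k$ is polynomially large.

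The first part concerns scalar-valued measurements. Our main result, Theorem~\ref{thm:rank}, gives an explicit restricted isometry for the $N\times k$ matrices of rank at most $s$ with $O(N^{\eps}sk)$ rows, whenever $k\geq N^{b(\eps)}$. Theorem~\ref{thm:block} deduces that \eqref{eq:opt} can be attained explicitly up to a factor $(s\log N)^{\eps}$. Thus for large blocks the exponent of $s$ drops from $3/2$ to $1+\eps$. Corollary~\ref{cor:square} gives a power saving for square matrices.

The second part concerns the vector-valued measurements $y_i=\sum_j a_{ij}x_j$ of \cite{BKR}, where $x_j$ lies in a $k$-dimensional subspace $W_j\subset\R^d$. By \cite{ADR}, order $sk/d$ of them are necessary. Theorem~\ref{thm:fusion} provides explicit subspaces for which $O(N^{\eps}sk/d)$ Bernoulli measurements yield the fusion RIP.

Two limitations should be stated at the outset. The exponent $b(\eps)$ is very large, so the results are not meant for practical use. Moreover, they give no improvement for ordinary sparsity, $k=1$.

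Our proof owes several ideas to earlier work. Mutually unbiased bases were combined with extractors by Indyk \cite{Ind} to embed $\ell_2$ into $\ell_1$, and by Fawzi, Hayden and Sen \cite{FHS} to obtain uncertainty relations. Guruswami, Lee and Razborov \cite{GLR} used sum-product estimates to pass the square root threshold for Euclidean sections. The use of point-line incidences as a condenser is due to Zuckerman \cite{Zuc}, and flattening by a randomized Hadamard transform to Ailon and Chazelle \cite{AC}. When such tools are composed in the usual way, the dimension grows faster than the error decreases, and no compression results. Our new ingredient, Proposition~\ref{prop:tree}, arranges them on a tree so that only a small fraction of the levels can be wasted. A similar aim is pursued, by different means, in the almost Ramanujan graphs of Ben-Aroya and Ta-Shma \cite{BT}.

\subsection{Sparsity models and notation}

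We write $[N]=\{1,\dots,N\}$. All spaces are real and Euclidean, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. We identify $\R^N\ot\R^k$ with the $N\times k$ matrices, equipped with the Frobenius norm. An operator defined on some factors of a tensor product is extended by the identity on the others. A linear map $\Phi$ is a \emph{$\delta$-isometry} on a set if
\[
(1-\delta)\|x\|^2\leq\|\Phi x\|^2\leq(1+\delta)\|x\|^2
\]
for all $x$ in the set. A $\delta$-isometry on a subspace $E$ is also one on $E\ot\R^p$, for every $p$.

For subspaces $W_1,\dots,W_N\subset\R^d$ of dimension $k$, let $\cH=W_1\times\dots\times W_N$, and let $\cH_s$ consist of those $\bx=(x_j)\in\cH$ with at most $s$ nonzero blocks. We put $\|\bx\|_{2,1}=\sum_j\|x_j\|$ and denote by $\sigma_s(\bx)_1$ the distance from $\bx$ to $\cH_s$ in this norm.

An operator $G$ on $Y\ot\R^M$ is an $M\times M$ array of operators $G_{ij}$ on $Y$. Its \emph{partial trace} and, if $G\succeq0$, its \emph{density} are
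\[
\tr_M G=\sum_{j=1}^M G_{jj},\qquad \tau(G)=\frac{\|\tr_M G\|}{M}.
\]
Both are monotone in $G$ and invariant under conjugation by orthogonal maps of $\R^M$. We write $P_E$ for the orthogonal projection onto $E$. If $Y=\R$, then $\tau(P_E)=\dim E/M$.

A matrix is \emph{explicit} if a deterministic algorithm outputs it in time polynomial in its dimensions. The algorithm and the polynomial may depend on the fixed parameters $\eps$ and $\delta$.

\section{Explicit scalar-valued measurements}

\subsection{Main result}

\begin{theorem}\label{thm:rank}
For all $\eps,\delta\in(0,1)$ there are $b=b(\eps)$ and $C=C(\eps,\delta)$ with the following property. If $N\geq2$, $s\in[N]$ and $k\geq N^b$, then there is an explicit linear map $\Phi:\R^{N\times k}\to\R^{m'}$ with
\[
m'\leq CN^{\eps}sk
\]
which is a $\delta$-isometry on the set of all matrices of rank at most $s$.
\end{theorem}

This set contains a subspace of dimension $sk$, so $m'\geq sk$ for every such map. Stable recovery by nuclear norm minimization follows from \cite{CP,RFP}, after replacing $s$ by a constant multiple.

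\subsection{Consequences for fusion frame sparse signals and square matrices}

For block sparse signals the dependence on $N$ becomes logarithmic.

\begin{theorem}\label{thm:block}
For all $\eps,\delta\in(0,1)$ there are $b=b(\eps)$ and $C=C(\eps,\delta)$ with the following property. Let $N\geq3$, $s\in[N]$ and $k\geq C(s\log N)^b$. Let $W_1,\dots,W_N\subset\R^d$ be $k$-dimensional subspaces, given by orthonormal bases. Then there is an explicit matrix $\mathbf{\Phi}\in\R^{m'\times dN}$ with
\[
m'\leq C(s\log N)^{\eps}sk
\]
which is a $\delta$-isometry on $\cH_s$.
\end{theorem}

\begin{proof}
The bases identify $\cH_s$ isometrically with the matrices $X\in\R^{N\times k}$ that have at most $s$ nonzero rows. We first apply DeVore's construction \cite{DeV}. Let $q$ be the least power of four with $q\geq3s\log_2(N)/\delta$. Choose $N$ distinct polynomials over $\F_q$ of degree at most $\log_2N$. Let the columns of $B\in\R^{q^2\times N}$ be the normalized indicator functions of their graphs. Distinct columns have inner product between $0$ and $\delta/(3s)$. By Gershgorin's theorem, $X\mapsto BX$ is a $\delta/3$-isometry on $\cH_s$. The matrix $BX$ has rank at most $s$, so it remains to apply Theorem~\ref{thm:rank} with $(q^2,\eps/2,\delta/3)$ in place of $(N,\eps,\delta)$.
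\end{proof}

Let us apply this with $2s$ in place of $s$ and $\delta=0.4<\sqrt2-1$. By the recovery theorem of Eldar and Mishali \cite{EM}, in the form given in \cite[Theorem 2.2]{ADR}, the following then holds for every $\bx\in\cH$. If $\|\mathbf{\Phi}\bx-\mathbf y\|\leq\eta$, and $\hat{\bx}$ minimizes $\|\mathbf z\|_{2,1}$ over $\mathbf z\in\cH$ subject to $\|\mathbf{\Phi}\mathbf z-\mathbf y\|\leq\eta$, then
\[
\|\bx-\hat{\bx}\|\leq C_1\frac{\sigma_s(\bx)_1}{\sqrt s}+C_2\eta,
\qquad
\|\bx-\hat{\bx}\|_{2,1}\leq C_1\sigma_s(\bx)_1+C_2\sqrt s\,\eta,
\]
with absolute constants $C_1,C_2$.

\begin{corollary}\label{cor:square}
There is an absolute constant $c>0$ such that for every $\delta\in(0,1)$ and every $n$ there is an explicit $\delta$-isometry on the $n\times n$ matrices of rank at most $n^c$ with at most $C(\delta)n^{2-c}$ rows.
\end{corollary}

\begin{proof}
We may assume that $n$ is large. Let $b=b(1/3)\geq1$ and $N=\lfloor n^{1/b}\rfloor$. Cut the matrix into $\lceil n/N\rceil$ slabs of $N$ rows, padding the last with zeros. No slab has larger rank than the matrix. Apply Theorem~\ref{thm:rank} to each slab, with $k=n$ and $s=\lfloor N^{1/3}\rfloor$. This uses $O(n^2N^{-1/3})$ rows in total, so we can take $c=1/(4b)$.
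\end{proof}

\section{Explicit subspaces for vector-valued measurements}

Let $A\in\R^{m\times N}$ have columns $a_1,\dots,a_N$, and let $A_S$ be the submatrix formed by the columns in $S$. The vector-valued measurements of $\bx\in\cH$ are
\[
\AI\bx=\sum_{j=1}^N a_j\ot x_j\in\R^m\ot\R^d .
\]
The fusion RIP of \cite{BKR} asks that $\AI$ be a $\delta$-isometry on $\cH_s$. For the following subspaces it is implied by a mere upper bound on the norms of the submatrices $A_S$. The subspaces do not depend on $m$, $s$ or $A$. As in \cite{ADR}, they are not required to span $\R^d$.

\begin{theorem}\label{thm:fusion}
For all $\eps,\delta\in(0,1)$ there are $b=b(\eps)$ and $C=C(\eps,\delta)$ with the following property. If $N\geq2$, $k\geq N^b$ and $d\geq CN^{\eps}k$, then there are explicit $k$-dimensional subspaces $W_1,\dots,W_N\subset\R^d$ such that $\AI$ is a $\delta$-isometry on $\cH_s$ whenever $m,s\in[N]$ and $A\in\R^{m\times N}$ satisfies
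\begin{equation}\label{eq:condA}
\max_{j}\big|\|a_j\|^2-1\big|\leq\frac{\delta}{5},
\qquad
\max_{|S|\leq s}\|A_S\|^2\leq\frac{d}{CN^{\eps}k}.
\end{equation}
\end{theorem}

If $d\geq CN^{\eps}sk$, the single measurement $\sum_jx_j$ satisfies \eqref{eq:condA}. For smaller $d$, let $A$ have independent symmetric entries $\pm m^{-1/2}$. Then $\sqrt m\,\|A_S\|\lesssim\sqrt m+\sqrt s+u$ with probability at least $1-2e^{-u^2}$ \cite[Theorem 4.4.5]{Ver}. By a union bound over $S$, condition \eqref{eq:condA} holds with probability at least $1-\eta$ if $d\geq C'N^{\eps}k$ and
\begin{equation}\label{eq:suff}
m\geq C'N^{\eps}\,\frac kd\,\big(s\log(eN/s)+\log(\eta^{-1})\big),
\end{equation}
where $C'=C'(\eps,\delta)$. We compare this with the bounds of \cite{ADR} in Section~\ref{sec:compare}.

\section{Proof of Theorems~\ref{thm:rank} and \ref{thm:fusion}}

Both theorems are special cases of the following result.

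\begin{theorem}\label{thm:master}
For all $\eps,\delta\in(0,1)$ there are $b=b(\eps)$ and $C_0=C_0(\eps,\delta)$ with the following property. For all integers $N\geq2$, $\sigma\geq1$ and $k\geq N^b$ there is an explicit map $\Phi:\R^N\ot\R^k\to\R^{m'}$ with $m'\leq C_0N^{\eps}\sigma k$, such that $I_m\ot\Phi$ is a $\delta$-isometry on $E\ot\R^k$ for every $m\leq N$ and every subspace $E\subset\R^m\ot\R^N$ with $\|\tr_NP_E\|\leq\sigma$.
\end{theorem}

For Theorem~\ref{thm:rank} take $m=1$ and $\sigma=s$, and let $E$ be the column space of the matrix.

For Theorem~\ref{thm:fusion} use Theorem~\ref{thm:master} with $\delta'=\delta/5$ and $\sigma=\lfloor d/(C_0N^{\eps}k)\rfloor$, and put $C=4C_0$. Regard $\Phi$ as a map into $\R^d$ and let $W_j=\Phi(e_j\ot\R^k)$. As $\Phi$ is a $\delta'$-isometry on $e_j\ot\R^k$, this subspace has dimension $k$. For $|S|\leq s$ let $E$ be spanned by the orthogonal vectors $a_j\ot e_j$, $j\in S$. Then
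\[
\tr_NP_E=\sum_{j\in S}\frac{a_ja_j^*}{\|a_j\|^2}\preceq2A_SA_S^*\preceq\sigma I .
\]
If $\bx$ is supported on $S$ and $x_j=\Phi(e_j\ot\xi_j)$, then $\AI\bx=(I_m\ot\Phi)\sum_{j\in S}a_j\ot e_j\ot\xi_j$. Hence $\|\AI\bx\|^2/\|\bx\|^2$ lies between $(1-\delta')^2/(1+\delta')\geq1-\delta$ and $(1+\delta')^2/(1-\delta')\leq1+\delta$.

Let us describe the idea behind Theorem~\ref{thm:master}. A fixed subspace $E$ can be compressed by a pseudorandom matrix with a short seed. We label an orthonormal basis of $\R^k$ by the seeds, and apply to each component of $x\in E\ot\R^k$ the matrix belonging to its label. This fails when $x$ is concentrated on bad seeds. One can repeat the procedure in $Z$ different bases, chosen so that $x$ is concentrated on bad seeds in only one of them. But if each repetition compresses by a factor $T$, then this one basis may contribute $T/Z$ to the squared norm, and $T/Z$ is also the total compression factor. Proposition~\ref{prop:tree} removes this obstacle by bounding the loss by $O(T^{1/20})$ in place of $T$, for \emph{every} vector.

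\subsection{Three ingredients}

We use the noncommutative Khintchine inequality \cite{Buc} in the following form. Let $B_j$ be matrices of a common size, with at most $n$ rows and columns, and suppose that $\|\sum_jB_jB_j^*\|\leq v$ and $\|\sum_jB_j^*B_j\|\leq v$. Let $t$ be a positive integer. For $X=\sum_j\xi_jB_j$ with independent uniform signs $\xi_j$,
\begin{equation}\label{eq:nck}
\E\tr(X^*X)^t\leq n(2tv)^t,
\qquad\text{and hence}\qquad
\bP(\|X\|^2>uv)\leq n(2t/u)^t .
\end{equation}
The trace is a polynomial of degree $2t$ in the signs, so \eqref{eq:nck} holds also for $2t$-wise independent signs. Recall how such signs are produced. If $q$ is a power of two, the values of a uniformly random polynomial of degree less than $p$ over $\F_q$ are uniform and $p$-wise independent. Taking one bit of each value gives $q$ signs that are $p$-wise independent, from a set of $q^p$ seeds.

\begin{lemma}\label{lem:rot}
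Let $g\leq R$ and $t$ be positive integers, let $M\geq R^8$ be a power of four, and put $K=M^{16t}$. In time polynomial in $K$ one can compute orthogonal $M\times M$ matrices $V_{c,i}$, $c\in[K]$, $i\in[g]$, with the following property. If $G_1,\dots,G_g$ are operators on $Y\ot\R^M$ with $0\preceq G_i\preceq I$ and $\tau(G_i)\leq R^{-8}$, then
\[
\Big\|\sum_{i=1}^gV_{c,i}G_iV_{c,i}^*\Big\|\leq2
\]
for all but a fraction $2M^3\dim(Y)(2t/R^2)^t$ of the seeds $c$.
\end{lemma}

\begin{proof}
A seed is a pair of polynomials of degree less than $4t$ over $\F_{M^2}$. It yields two independent arrays $(\xi_{ij})$ and $(\xi'_{ij})$, $i\in[g]$, $j\in[M]$, each consisting of $4t$-wise independent signs. Let $D_i$ and $D_i'$ be the diagonal matrices with entries $(\xi_{ij})_j$ and $(\xi'_{ij})_j$. Let $H$ be the symmetric orthogonal Walsh--Hadamard matrix. We set
\[
V_{c,i}=D_i'HD_i,\qquad G_i'=HD_iG_iD_iH,
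\]
and define $J_j:Y\to Y\ot\R^M$ by $J_jy=y\ot e_j$.

We have $(G_i')_{jj}=X^*X$ with $X=\sum_l\xi_{il}H_{lj}G_i^{1/2}J_l$. The two variance sums of this series are $G_i/M$ and $(\tr_MG_i)/M$, and both have norm at most $R^{-8}$. By \eqref{eq:nck} with $u=R^2$,
\begin{equation}\label{eq:diag}
\|(G_i')_{jj}\|\leq R^{-6}
\end{equation}
fails with probability at most $\eta=M\dim(Y)(2t/R^2)^t$.

Fix the first array so that \eqref{eq:diag} holds for all $i,j$. For $i\neq i'$ consider
\[
X_{ii'}=(G_i')^{1/2}D_i'D_{i'}'(G_{i'}')^{1/2}
=\sum_j\xi'_{ij}\xi'_{i'j}\,(G_i')^{1/2}J_jJ_j^*(G_{i'}')^{1/2}.
\]
The signs $\xi'_{ij}\xi'_{i'j}$, $j\in[M]$, are $2t$-wise independent. The first variance sum is
\[
\sum_j(G_i')^{1/2}J_j(G_{i'}')_{jj}J_j^*(G_i')^{1/2}\preceq R^{-6}I,
\]
and the second is bounded in the same way. Thus $\|X_{ii'}\|\leq R^{-2}$ except with probability $\eta$.

In total we have excluded at most $gM+g^2\leq2M^2$ events. The sum in the lemma equals $\Lambda\Lambda^*$ for the block row $\Lambda=(D_i'(G_i')^{1/2})_{i\in[g]}$. The matrix $\Lambda^*\Lambda$ has diagonal blocks $G_i'$ and off-diagonal blocks $X_{ii'}$, so its norm is at most $1+gR^{-2}\leq2$.
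\end{proof}

The second ingredient shrinks a set of bad seeds. It rests on the incidence theorem of Bourgain, Katz and Tao \cite{BKT}: \emph{for every $\gamma>0$ there are $c\in(0,1)$ and $C$ such that, for $p$ prime and $1\leq n\leq p^{2-\gamma}$, at most $n$ points and at most $n$ lines in $\F_p^2$ have at most $Cn^{3/2-c}$ incidences.} In this uniform form, it follows from the bound $O(n^{22/15})$ of \cite{SZ} for $n\leq p^{4/3}$ and the bound $n^2/p+n\sqrt p$ of \cite{Vin} for larger $n$. The next lemma is a variant of Zuckerman's condenser \cite{Zuc}, with many maps in place of two.

\begin{lemma}\label{lem:cond}
For every $\gamma\in(0,1/2)$ there is $\kappa>0$ such that the following holds for all large $K$. In time polynomial in $K$ one can compute an integer $K'\in[K,K^{3/2}]$ and maps $f_\omega:[K']\to[K]$, $1\leq\omega\leq K^{\kappa}$, such that for $1/4\leq\theta\leq1-\gamma$ and every $B\subset[K]$ with $|B|\leq K^{\theta}$, the set
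\[
B'=\{y\in[K']:\ f_\omega(y)\in B\text{ for at least two values of }\omega\}
\]
has at most $(K')^{\theta-\kappa}$ elements.
\end{lemma}

\begin{proof}
Take $c,C$ from the incidence theorem and put $\kappa=c/20$. Choose a prime $p\in[\sqrt K/2,\sqrt K]$ and let $K'=p^3$. We identify $[K']$ with $\F_p^3$, regard $\F_p^2$ as a subset of $[K]$, and regard the indices $\omega$ as distinct elements of $\F_p$. For $y=(y_1,y_2,y_3)$ there is a unique polynomial $\omega X^2+uX+v$ that has value $y_2$ and derivative $y_3$ at the point $y_1$. We set $f_\omega(y)=(u,v)$.

Let $\omega\neq\omega'$, $f_\omega(y)=(u,v)$ and $f_{\omega'}(y)=(u',v')$. The two polynomials differ by $(\omega-\omega')(X-y_1)^2$. So $(u,v,u',v')$ determines $y$, and $(u-u')^2=a(v-v')$ with $a=4(\omega-\omega')\neq0$. This equation says that the point $(u,u^2-av)$ lies on the line with slope $2u'$ and intercept $-u'^2-av'$. The point determines $(u,v)$ and the line determines $(u',v')$. Hence the number of $y$ with $f_\omega(y),f_{\omega'}(y)\in B$ is bounded by the number of incidences between at most $K^{\theta}$ points and at most $K^\theta$ lines. For large $K$ we have $K^{\theta}\leq p^{2-\gamma}$. Summing over the pairs $\omega,\omega'$ we get
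\[
|B'|\leq CK^{2\kappa}K^{3\theta/2-c/4}\leq8C(K')^{\theta}K^{-3\kappa}\leq(K')^{\theta-\kappa}.\qedhere
\]
\end{proof}

The third ingredient is an uncertainty principle. If $L\geq4$ is a power of four, Kerdock codes give $L/2$ explicit orthonormal bases $(q_{u,y})_{y\in[L]}$ of $\R^L$ with $|\langle q_{u,y},q_{u',y'}\rangle|=L^{-1/2}$ for $u\neq u'$ \cite{CCKS}. If $u$ runs over $n$ of these bases and $B\subset[L]$, then Gershgorin's theorem for the Gram matrix gives
\begin{equation}\label{eq:mub}
\Big\|\sum_u\sum_{y\in B}q_{u,y}q_{u,y}^*\Big\|\leq1+\frac{n|B|}{\sqrt L}.
\end{equation}

\subsection{An upper bound without exceptions}

The following proposition is the main step. Note that the matrices $U_w$ are chosen before the operators $G_w$, and that the trivial bound is $R$.

\begin{proposition}\label{prop:tree}
For every $b\geq10$ there is $C$ such that the following holds. Let $R\geq C$ be an integer and let $M$ be a power of four with $R^{10}\leq M\leq R^b$. In time $R^C$ one can compute a power of four $k\leq R^C$ and orthogonal matrices $U_1,\dots,U_R$ on $\R^M\ot\R^k$ such that
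\[
\Big\|\sum_{w=1}^RU_w(G_w\ot I_k)U_w^*\Big\|\leq CR^{1/20}
\]
whenever $\dim Y\leq R^b$ and the operators $G_w$ on $Y\ot\R^M$ satisfy $0\preceq G_w\preceq I$ and $\tau(G_w)\leq R^{-10}$.
\end{proposition}

\begin{proof}
All constants depend only on $b$, and $R$ is large. Let $\gamma=1/(16b)$, take $\kappa$ from Lemma~\ref{lem:cond}, and set
\[
h=\lceil1/\kappa\rceil,\qquad\Delta_i=40^i\quad(0\leq i\leq h),\qquad r=40\Delta_h,\qquad g=\lceil R^{1/r}\rceil .
\]
Then $R\leq g^r\leq2^rR\leq R^2$. After adding operators $G_w=0$, we may let $w$ run over the words in $[g]^r$.

The suffixes $w_{\geq l}=(w_l,\dots,w_r)$ are the \emph{nodes of level $l$} of a tree, in which $w_{\geq l+1}$ is the parent of $w_{\geq l}$. The leaves have level $1$ and the root is the empty word. We call the levels $l\leq r-\Delta_h$ \emph{active}. Each active level receives its own space $\R^{L_l}$, and $\R^k$ is the tensor product of these spaces.

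\medskip\noindent
\emph{Step 1: the construction.} We treat the active levels in increasing order. Suppose that $L_1,\dots,L_{l-1}\leq R^{O(1)}$ have been chosen. Take a constant $t=t_l$ so large that, with $K_0=M^{16t}$,
\begin{equation}\label{eq:t}
R^2\cdot2M^3R^bL_1\cdots L_{l-1}\,(2t/R^2)^t\leq R^{-t}
\qquad\text{and}\qquad R^2\leq K_0^{\kappa}.
\end{equation}
Observe that $R^{-t}\leq K_0^{-\gamma}$, whatever the value of $t$. This is why $\gamma$, $h$ and $r$ could be fixed first.

Let $V_{c,i}$, $c\in[K_0]$, $i\in[g]$, be the matrices of Lemma~\ref{lem:rot}. Applying Lemma~\ref{lem:cond} $h$ times, we obtain integers $K_0\leq K_1\leq\dots\leq K_h$ and maps $f^i_\omega:[K_i]\to[K_{i-1}]$. By \eqref{eq:t} there are enough of them to let $\omega$ run over the words of length $\Delta_i-\Delta_{i-1}$. Let $L_l$ be the least power of four with $L_l\geq K_h$. Let $\pi:[L_l]\to[K_h]$ be reduction modulo $K_h$, which is at most four-to-one. Finally, assign to the nodes $u$ of level $l+\Delta_h$ distinct Kerdock bases $(q_{u,y})_y$ of $\R^{L_l}$. All these objects depend on $l$.

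For a word $w$ and $y\in[L_l]$, define $y_i\in[K_i]$ by
\[
y_h=\pi(y),\qquad y_{i-1}=f^i_{\omega_i}(y_i),\qquad\text{where }\ \omega_i=(w_{l+\Delta_{i-1}},\dots,w_{l+\Delta_i-1}).
\]
Thus $y_i$ depends only on $y$ and $w_{\geq l+\Delta_i}$. In particular, $y_0$ does not depend on $w_l$. To the node $v=w_{\geq l}$ we attach the orthogonal matrix
\[
X_v=\sum_{y\in[L_l]}V_{y_0,w_l}\ot q_{u,y}q_{u,y}^*,\qquad u=w_{\geq l+\Delta_h},
\]
on $\R^M\ot\R^{L_l}$. On inactive levels we put $X_v=I$. The required matrices are
\[
U_w=X_{w_{\geq r}}\cdots X_{w_{\geq2}}X_{w_{\geq1}} .
\]
There is a constant number of levels, so $k\leq R^{O(1)}$ and the computation takes time $R^{O(1)}$.

\medskip\noindent
\emph{Step 2: the bookkeeping.} To \emph{move} an operator $F$ from a node $v$ to its parent means to replace it by $X_vFX_v^*$. The sum in the proposition is obtained by placing $G_w$ at the leaf $w$, moving everything to the root, and adding. Since moving is linear, we may merge operators and split them into positive semidefinite pieces along the way.

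Each piece will be \emph{sent} to a specified ancestor, meaning that it is moved there without further splitting. For a leaf we put $F_w=G_w$. For any other node $v$, let $F_v$ be the sum of the pieces sent to $v$. Pieces that only pass through $v$ are not included. We define the splitting by induction on $l$ and prove at the same time that
\begin{equation}\label{eq:beta}
\|F_v\|\leq\beta_l:=\big((h+2)g^{1/40}\big)^{l-1}\qquad\text{for all nodes $v$ of level $l\leq r$.}
\end{equation}

Let $l$ be active and suppose that all lower levels have been treated. For $v$ of level $l$, the operator $F_v$ acts on $Y_l\ot\R^M$, where $Y_l=Y\ot\R^{L_1}\ot\dots\ot\R^{L_{l-1}}$. Let $T_v$ be the sum of the operators $G_w$ at the leaves below $v$, each moved to $v$. All pieces are positive semidefinite, so $F_v\preceq T_v$. For a fixed $w$, the product of the matrices $X$ on the path from $w$ to $v$ is block diagonal in an orthonormal basis of $\R^{L_1}\ot\dots\ot\R^{L_{l-1}}$, and its blocks are orthogonal maps of $\R^M$. The moved operator therefore has partial trace $(\tr_MG_w)\ot I$. It follows that
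\[
\tau(F_v)\leq\tau(T_v)\leq g^rR^{-10}\leq R^{-8}.
\]

For each of the at most $R^2$ nodes $v'$ of level $l+1$, we can now apply Lemma~\ref{lem:rot} to the operators $F_v/\beta_l$ at its children. Let $B_0\subset[K_0]$ be the union of the exceptional sets of seeds. By \eqref{eq:t}, $|B_0|\leq K_0^{1-\gamma}$. For $i=1,\dots,h$ let
\[
B_i=\{z\in[K_i]:\ f^i_\omega(z)\in B_{i-1}\text{ for at least two words }\omega\}.
\]
Lemma~\ref{lem:cond} gives $|B_i|\leq K_i^{\max\{1-\gamma-i\kappa,\,1/4\}}$, so $|B_h|\leq K_h^{1/4}$.

Fix a node $v'$ of level $l+1$. It determines $u$, and it determines $y_0,\dots,y_h$ for every $y\in[L_l]$. Moving the operators $F_v$ from its children to $v'$ gives
\[
\sum_{y\in[L_l]}S_{v',y}\ot q_{u,y}q_{u,y}^*,
\qquad
S_{v',y}=\sum_{j=1}^gV_{y_0,j}F_{(j,v')}V_{y_0,j}^* .
\]
The summands on the left are our pieces. They always satisfy $0\preceq S_{v',y}\preceq g\beta_lI$. The \emph{type} of the piece $(v',y)$ is the least $i\in\{0,\dots,h\}$ with $y_i\notin B_i$, or $h+1$ if there is no such $i$. A piece of type $i\leq h$ is sent to the ancestor of level $l+\Delta_i$, which for $i=0$ is $v'$ itself. A piece of type $h+1$ is sent to the root. The matrices $X$ on levels above $l$ act trivially on $\R^{L_l}$. Hence a piece keeps its tensor factor $q_{u,y}q_{u,y}^*$ until it arrives.

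\medskip\noindent
\emph{Step 3: the estimates.} Fix a node of level $l+\Delta_i$, where $i\leq h$, and consider the pieces of type $i$ sent to it from level $l$. They all have the same $u$. Their sum is therefore block diagonal with respect to $y$, and it suffices to bound each block.

If $i=0$, there is at most one piece for each $y$. As $y_0\notin B_0$, its norm is at most
\begin{equation}\label{eq:type0}
2\beta_l\leq\frac{2}{h+2}\,\beta_{l+1}.
\end{equation}

Let $1\leq i\leq h$ and fix $y$. The receiving node determines $y_i$. A piece of type $i$ has $y_i\notin B_i$ and $f^i_{\omega_i}(y_i)\in B_{i-1}$. By the definition of $B_i$, at most one word $\omega_i$ is possible. Only the letters $w_{l+1},\dots,w_{l+\Delta_{i-1}-1}$ of $v'$ remain free. So there are at most $g^{\Delta_{i-1}-1}$ pieces, and their sum has norm at most
\begin{equation}\label{eq:typei}
g^{\Delta_{i-1}}\beta_l=g^{\Delta_i/40}\beta_l\leq\frac{1}{h+2}\,\beta_{l+\Delta_i}.
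\end{equation}
A node of level $l'$ receives pieces of type $i$ only from level $l'-\Delta_i$. Adding \eqref{eq:type0} and the $h$ bounds \eqref{eq:typei} proves \eqref{eq:beta}.

A piece of type $h+1$ has $\pi(y)\in B_h$. There are at most $4L_l^{1/4}$ such $y$, and each $u$ has $g^{\Delta_h-1}$ descendants $v'$ of level $l+1$. Hence the sum of all pieces of type $h+1$ from level $l$, moved to the root, is dominated by
\[
g^{\Delta_h}\beta_l\sum_u\ \sum_{y:\,\pi(y)\in B_h}q_{u,y}q_{u,y}^* .
\]
There are at most $R^2$ nodes $u$, and $L_l\geq M^{16}\geq R^{160}$. By \eqref{eq:mub}, this operator has norm at most $2g^{\Delta_h}\beta_l$.

Finally, we move the operators $F_v$ on the inactive levels to the root. Such a level has at most $g^{\Delta_h}$ nodes and so contributes at most $g^{\Delta_h}\beta_l$. Every part of the original sum has now been counted, and its norm is at most
\[
2r\,g^{\Delta_h}\beta_r\leq2r(h+2)^rg^{r/40}g^{r/40}\leq CR^{1/20}.\qedhere
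\]
\end{proof}

\subsection{From the upper bound to an isometry}

We now take vector-valued measurements with pseudorandom signs of the rotated blocks. Proposition~\ref{prop:tree} is used twice: it bounds the loss caused by a bad seed, and it bounds the weight that a vector can put on the bad seeds.

\begin{proposition}\label{prop:step}
For every $b\geq60$ there is $C$ such that the following holds. Let $Z\geq C$ and $n$ be powers of four with $Z^{60}\leq n\leq Z^b$. In time $Z^C$ one can compute a power of four $k\leq Z^C$ and a map
\[
\Psi:\R^n\ot\R^k\to\R^{nk/Z^2}
\]
such that $I_Y\ot\Psi$ is a $CZ^{-1/20}$-isometry on $E\ot\R^k$ whenever $\dim Y\leq Z^b$ and $E\subset Y\ot\R^n$ is a subspace with $\tau(P_E)\leq Z^{-60}$.
\end{proposition}

\begin{proof}
Put $T=Z^4$ and $M=n/T\geq T^{14}$, and write $\R^n$ as a direct sum of $T$ copies of $\R^M$. Proposition~\ref{prop:tree} with $R=T$ gives orthogonal matrices $U_1,\dots,U_T$ on $\R^M\ot\R^{k_1}$.

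Let $t$ be a large constant, chosen below, and let $K=M^{4t}$. The polynomials of degree less than $4t$ over $\F_M$ give $4t$-wise independent signs $a_{ij}(c)$, $i\in[Z]$, $j\in[T]$, with seed $c\in[K]$. Proposition~\ref{prop:tree}, now with $(Z,K)$ in place of $(R,M)$, gives orthogonal matrices $O_1,\dots,O_Z$ on $\R^K\ot\R^{k_2}$. For each $z\in[Z]$ the projections
\[
\Pi_{z,c}=O_z(e_ce_c^*\ot I_{k_2})O_z^*,\qquad c\in[K],
\]
are mutually orthogonal and add up to the identity. Taking $Y=\R$ and coordinate projections in that proposition, we see that
\begin{equation}\label{eq:seeds}
\Big\|\sum_{z=1}^Z\sum_{c\in B}\Pi_{z,c}\Big\|\leq CZ^{1/20}
\qquad\text{for all }B\subset[K]\text{ with }|B|\leq Z^{-10}K.
\end{equation}
Let $k=k_1Kk_2$. For $x=(x_j)_{j\in[T]}$ with $x_j\in\R^M\ot\R^k$ we define
\[
(\Psi x)_{z,i}=\frac1Z\sum_{j=1}^T\sum_{c=1}^Ka_{ij}(c)\,(U_j\ot\Pi_{z,c})x_j,\qquad z,i\in[Z].
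\]
The target has dimension $Z^2Mk=nk/Z^2$. Each inner sum is an orthogonal matrix applied to $x_j$, so $\|\Psi\|^2\leq T$.

Now fix $E$. Let $G_j$, $j\in[T]$, be the diagonal blocks of $P_E$, which act on $Y\ot\R^M$. Let $P_j$ be the spectral projection of $G_j$ for the eigenvalues that are at least $T^{-3}$. Since $P_j\preceq T^3G_j$ and $\sum_j\tr_MG_j=\tr_nP_E$,
\[
\tau(P_j)\leq T^4\tau(P_E)\leq T^{-10}.
\]
For $x\in E\ot\R^k$ we have
\[
\|(I-P_j)x_j\|^2\leq\|(I-P_j)G_j(I-P_j)\|\,\|x\|^2\leq T^{-3}\|x\|^2 .
\]
So replacing every $x_j$ by $P_jx_j$ changes $x$ by at most $T^{-1}\|x\|$ and $\Psi x$ by at most $T^{-1/2}\|x\|$. It therefore suffices to consider vectors with $x_j=P_jx_j$ for all $j$.

Let $\Gamma=(P_jU_j^*U_{j'}P_{j'})_{j,j'\in[T]}$, an operator on $Y\ot\R^n\ot\R^{k_1}$. By the choice of the $U_j$,
\[
\|\Gamma\|=\Big\|\sum_jU_jP_jU_j^*\Big\|\leq\beta:=CT^{1/20}=CZ^{1/5}.
\]
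Let $\Gamma_0$ be $\Gamma$ with its diagonal blocks $P_j$ replaced by zero. It is the difference of two positive semidefinite operators of norm at most $\beta$, so $\|\Gamma_0\|\leq\beta$. Put
\[
\Theta_c=\frac1Z\sum_{i=1}^ZD_i(c)\Gamma_0D_i(c),\qquad D_i(c)=\operatorname{diag}(a_{ij}(c))_{j\in[T]}.
\]
Expanding the square gives
\begin{equation}\label{eq:expand}
\|\Psi x\|^2-\|x\|^2=\frac1Z\sum_{z=1}^Z\sum_{c=1}^K\langle x,(\Theta_c\ot\Pi_{z,c})x\rangle .
\end{equation}

Every seed satisfies $\|\Theta_c\|\leq\beta$. Let $B$ be the set of seeds with $\|\Theta_c\|>\beta Z^{-1/4}$. Since $\tr\Theta_c^{2t}$ has degree at most $4t$ in the signs, its mean is the same as for fully independent signs. In that case the matrices $D_i\Gamma_0D_i$ are independent, have mean zero, and have norm at most $\beta$. Symmetrization and \eqref{eq:nck} yield
\[
\E\tr\Theta_c^{2t}\leq nk_1\dim(Y)\,(8t\beta^2/Z)^t .
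\]
By Markov's inequality, $|B|/K\leq Z^{2b}k_1(8t)^tZ^{-t/2}$. As $k_1\leq Z^{O(1)}$ does not depend on $t$, we can choose $t=t(b)$ so that this is at most $Z^{-10}$ for large $Z$. We split the sum in \eqref{eq:expand} into $c\notin B$ and $c\in B$, and use \eqref{eq:seeds} for the second part. This gives
\[
\big|\|\Psi x\|^2-\|x\|^2\big|\leq\beta\big(Z^{-1/4}+CZ^{-19/20}\big)\|x\|^2=O(Z^{-1/20})\|x\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}

We iterate Proposition~\ref{prop:step}. Each step raises the density by the factor by which it compresses, up to a constant, so the exponent $60$ is paid only once.

We may assume that $N$ is large in terms of $\eps$ and $\delta$, since otherwise the identity map will do. Let $Z$ be the largest power of four with $Z^{60}\leq N^{\eps}$. Let $n_0$ be the least power of four with $n_0\geq N$, and regard $\R^N$ as a subspace of $\R^{n_0}$. Then $m\leq n_0\leq Z^{b_0}$ for some $b_0=b_0(\eps)$. Put
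\[
\mu_i=(4Z^2)^i\,\sigma/n_0,
\]
and let $\ell\geq0$ be the least index with $\mu_\ell>Z^{-60}$. Clearly $\ell\leq b_0$.

For $i=0,\dots,\ell-1$ let $\Psi_i:\R^{n_i}\ot\R^{k_i}\to\R^{n_{i+1}}$, with $n_{i+1}=n_ik_i/Z^2$, be given by Proposition~\ref{prop:step}. To see that it applies, note that
\begin{equation}\label{eq:count}
\mu_in_i=4^i\sigma k_0\cdots k_{i-1}\geq1,
\end{equation}
so that $n_i\geq Z^{60}$ for $i<\ell$. By induction, all $n_i$ and $k_i$ are bounded by a power of $Z$ that depends only on $\eps$. In particular, $k_*=k_0\cdots k_{\ell-1}\leq N^{b}$ for some $b=b(\eps)$.

Let $E$ be as in the theorem. Define $E_0=E$ and $E_{i+1}=(I_m\ot\Psi_i)(E_i\ot\R^{k_i})$. We claim that $\tau(P_{E_i})\leq\mu_i$ for all $i\leq \ell$. This holds for $i=0$. Suppose that it holds for some $i<\ell$. Then $\Psi_i$ is a $\frac12$-isometry on $E_i\ot\R^{k_i}$, and therefore
\[
P_{E_{i+1}}\preceq2\,\Psi_i(P_{E_i}\ot I_{k_i})\Psi_i^* .
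\]
Let $u\in\R^m$ be a unit vector and $G=(u^*\ot I)P_{E_i}(u\ot I)$. This is a positive semidefinite operator on $\R^{n_i}$ with $\tr G\leq\mu_in_i$. A line in $\R^{n_i}$ has density $1/n_i\leq Z^{-60}$. So Proposition~\ref{prop:step} with $Y=\R$ gives $\|\Psi_i(v\ot\xi)\|^2\leq2$ for all unit vectors $v$ and $\xi$. Diagonalizing $G$, we obtain
\[
\langle u,(\tr_{n_{i+1}}P_{E_{i+1}})u\rangle
\leq2\tr\big(\Psi_i(G\ot I_{k_i})\Psi_i^*\big)
\leq4k_i\mu_in_i=\mu_{i+1}n_{i+1},
\]
which proves the claim.

It follows that $\Phi_*=\Psi_{\ell-1}\cdots\Psi_0$, defined on $\R^N\ot\R^{k_0}\ot\dots\ot\R^{k_{\ell-1}}$, is an $O_\eps(Z^{-1/20})$-isometry on $E\ot\R^{k_*}$. For large $N$ this is at most $\delta$. The map $\Phi_*$ does not depend on $E$ or $m$, and it is computed in time $N^{O_\eps(1)}$. By \eqref{eq:count} its number of rows is
\[
n_\ell=4^{\ell}\sigma k_*/\mu_\ell\leq4^{\ell}N^{\eps}\sigma k_* .
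\]
Finally, for $k\geq N^b\geq k_*$ we embed $\R^k$ in $\R^{k_*}\ot\R^{p}$ with $p=\lceil k/k_*\rceil$, and take $\Phi=\Phi_*\ot I_p$. This map has at most $2\cdot4^{\ell}N^{\eps}\sigma k$ rows. \qed

\begin{remark}
All Hadamard matrices and Kerdock bases above have a power of four as their dimension. So the entries of $\Phi$ are dyadic rationals of polynomial length, and the algorithm computes them exactly.
\end{remark}

\section{Comparison with the coherence bound and with necessary conditions}\label{sec:compare}

Theorem~\ref{thm:block} is beyond the reach of the coherence bound, however large $k$ is. Suppose that a matrix with $m'\leq kN/2$ rows is isometric on each block. Let $\lambda$ be the coherence of the images of the blocks, that is, the largest cosine of a principal angle between two of them. The packing bound recalled in \cite[Section 5]{ADR} states that
\[
\lambda^2\geq\frac{kN-m'}{m'(N-1)}\geq\frac{k}{2m'} .
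\]
Hence the usual estimate $(s-1)\lambda$ for the restricted isometry constant is below one only if $m'>(s-1)^2k/2$. In contrast, Theorem~\ref{thm:block} is within a factor $O((s\log N)^{\eps})$ of the optimum \eqref{eq:opt}.

For vector-valued measurements, the necessary condition of \cite{ADR} is
\[
m\gtrsim\frac{s}{d}\log(N/s)+\frac{sk}{d}.
\]
When $\lambda\asymp\sqrt{k/d}$, the sufficient condition proved there is $m\gtrsim(\log^2s+s\sqrt{k/d})(k+\log N)$. For the subspaces of Theorem~\ref{thm:fusion}, the bound \eqref{eq:suff} matches the necessary condition up to a factor $O(N^{\eps})$, once the logarithm is absorbed by decreasing $\eps$.

The main question left open is how small $k$ can be. It would be interesting to know whether $b$ can be made independent of $\eps$, and whether $sn^{1+\eps}$ explicit measurements suffice for $n\times n$ matrices of rank $s$. Keeping one coordinate in each block turns a restricted isometry for $\cH_s$ into one for ordinary $s$-sparse vectors. So a version of Theorem~\ref{thm:block} with $k=(s\log N)^{\eps}$ would give explicit restricted isometries with nearly linearly many rows in the classical setting. Our method does not reach that range, because $\R^k$ has to accommodate seeds for matrices that act on all blocks at once.

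\end{document}
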